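\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Exact Threshold for Spatial Patterns Arising from Non-local Competition with a Square Influence Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the one-dimensional Fisher equation with a square (top-hat) competition kernel, the linear condition for pattern formation is shown to be exact for the full nonlinear dynamics. Up to and including the linear threshold, every bounded non-zero population relaxes to the homogeneous state, on the line and on periodic domains of any length. Just above the threshold, every solution ends with an amplitude at most of the order of the square root of the distance to it. The proof uses a Lyapunov functional whose dissipation is estimated by pairing points half a critical wavelength apart.
\end{abstract}

\maketitle

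Fuentes, Kuperman and Kenkre \cite{fkk1,fkk2} explained the patterns produced by non-local competition through a linear stability analysis, and proposed a two-mode truncation to study their amplitude. In this Note we determine the threshold for disturbances of arbitrary size in the first of their examples, the square influence function of half-width $w$:
\begin{equation}
\frac{\partial u}{\partial t}=D\frac{\partial^2u}{\partial x^2}+au-\frac{bu}{2w}\int_{x-w}^{x+w}u(y,t)\,dy,\qquad x\in\mathbb R. \label{model}
\end{equation}
A small disturbance of $u=a/b$ with wavenumber $k$ grows at the rate $-Dk^2-a\sin(kw)/kw$ \cite{fkk2}. The function $-\sin z/z^3$ takes its maximum over $z>0$ only at the root $\ell\approx4.07815$ of $\tan\ell=\ell/3$. Some mode therefore grows precisely when $\eta=w\sqrt{a/D}$ exceeds
\begin{equation}
\eta_c=\ell\,(\ell^2+9)^{1/4}\approx9.176 .
\end{equation}

Later work has established the following about the nonlinear problem.
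\begin{itemize}
\item Berestycki, Nadin, Perthame and Ryzhik \cite{bnpr} excluded steady patterns for smooth kernels when $\eta$ is sufficiently small or the Fourier transform of the kernel is positive. Convergence to the homogeneous state was proved for small $\eta$ by Li, Chen and Surulescu \cite{lcs}, and for positive definite kernels on bounded domains by Pouchol \cite{pouchol}. The square function is not positive definite.
\item Hamel and Ryzhik \cite{hr} proved that solutions stay bounded and spread at speed $2\sqrt{aD}$. They also constructed periodic steady states for a class of kernels.
\item Small patterns near onset have been described by bifurcation and weakly nonlinear analysis \cite{fh,nblm,nb}. For the square function the bifurcation is supercritical, which does not exclude other states of large amplitude.
\item Needham, Billingham, Ladas and Meyer \cite{nblm} observed numerically that localized populations governed by Eq.~(\ref{model}) leave the homogeneous state behind their fronts for $\eta\le\eta_c$. Their critical diffusivity $\Delta_1\approx0.00297$ is $1/4\eta_c^2$.
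\end{itemize}

Two questions remain. Can a large disturbance sustain a pattern, steady or not, while the homogeneous state is linearly stable? And can the amplitude jump when the threshold is crossed? Both answers are negative. Take any bounded initial density $u(x,0)\ge0$ that is not almost everywhere zero, fix a speed $0<\sigma<2\sqrt{aD}$, and define the final amplitude
\[
\mathcal A=\limsup_{t\to\infty}\ \max_{|x|\le\sigma t}\left|\frac ba\,u(x,t)-1\right| .
\]
For periodic data the maximum is eventually taken over the whole domain.

\medskip\noindent\textbf{Theorem.} \emph{(i) If $\eta\le\eta_c$, then $\mathcal A=0$. In particular, $0$ and $a/b$ are the only bounded non-negative steady states.}

\emph{(ii) If $\eta>\eta_c$, there is a positive, non-constant, periodic steady state.}

\emph{(iii) There are absolute constants $C,\epsilon_0>0$ such that $\mathcal A\le C\sqrt{\eta-\eta_c}$ whenever $\eta_c<\eta<\eta_c+\epsilon_0$.}
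\medskip

Parts (i) and (iii) are the new results. Part (ii), which shows that (i) is sharp, adapts the degree argument of \cite{hr}. Part (i) is a spatial counterpart of Wright's conjecture for the delayed logistic equation, proved in \cite{vdbj}. Linear and global thresholds are also known to coincide for minimizers of certain mean-field free energies on a circle \cite{mr}. Those results are not used here.

We first bound the density at large times. We then introduce a Lyapunov functional and split its dissipation into two non-negative parts. Finally we localize this functional, since it need not be finite on the line. All decimals below come from evaluating elementary functions, and no simulation is involved.

Let us measure density, length and time in the units $a/b$, $w/\ell$ and $q_0/a$, where $q_0=\sqrt{\ell^2+9}\approx5.06274$. Then
\begin{equation}
u_t=\nu u''-uV,\qquad v=u-1,\qquad V(x)=h\int_{-\ell}^{\ell}v(x+z)\,dz, \label{scaled}
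\end{equation}
with $\nu=\eta_c^2/\eta^2$ and $h=q_0/2\ell\approx0.6207$. The map $v\mapsto V$ has the Fourier multiplier
\[
q(k)=2h\,\frac{\sin\ell k}{k},\qquad q(1)=-1,\quad q'(1)=-2 .
\]
The linear decay rate is $L_\nu(k)=\nu k^2+q(k)$, and $L_1$ is positive except at $k=\pm1$. We shall also use
\[
W=\ln u,\qquad r=V+v .
\]
The multiplier of $v\mapsto r$ is $y(k)=1+q(k)$. It vanishes at $k=\pm1$ and lies between $-0.12$ and $6.07$.

Theorems 1.2 and 1.3 of \cite{hr} state that the solution of Eq.~(\ref{model}) is bounded, and that $\liminf_{t\to\infty}\min_{|x|\le\sigma t}u>0$ for every $\sigma<2\sqrt{aD}$. Translate the solution to points $(x_j,t_j)$ with $|x_j|\le\sigma t_j$ and $t_j\to\infty$, and apply the lower bound with a slightly larger speed. By parabolic estimates, a subsequence converges locally to a solution defined for all real $x$ and $t$, with $0<\inf u\le\sup u<\infty$. We call such solutions \emph{persistent}. For (i) and (iii) it suffices to bound $\sup|v|$ over the persistent solutions of Eq.~(\ref{scaled}).

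Our first claim is that, for $\nu\ge0.999$, every persistent solution obeys
\begin{equation}
e^{-18}\le u\le3.61,\qquad r\ge2.4u-6.07 . \label{apriori}
\end{equation}
All derivatives of $u$ and $W$ are bounded. Any supremum or infimum over $(x,t)$ is therefore attained by a limit of translates, to which the usual conditions at an extremum apply.

Put $H=\max(3.61,\sup u)$ and $\alpha=-\inf W''\ge0$. From $\ln H\ge W(x+z)\ge W+zW'-\alpha z^2/2$ for all $z$, we obtain
\begin{equation}
W'^2\le2\alpha\ln(H/u),\qquad |u'|\le H\sqrt{\alpha/e}. \label{grad}
\end{equation}
Differentiating $W_t=\nu(W''+W'^2)-V$ twice gives
\[
(W'')_t=\nu W''''+2\nu W'W'''+2\nu W''^2-h\,[u'(x+\ell)-u'(x-\ell)] .
\]
At the infimum of $W''$ this yields $\nu\alpha^2\le hH\sqrt{\alpha/e}$. Hence $\alpha\le\omega^2$, where $\omega=(0.377H)^{1/3}>1.1$. It follows that $u(x+z)+u(x-z)\ge2u(x)e^{-\omega^2z^2/2}$, and so
\begin{equation}
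V+q_0\ge hu\int_{-\ell}^{\ell}e^{-\omega^2z^2/2}dz\ge\frac{1.555\,u}{\omega}. \label{mass}
\end{equation}
The last step uses $h\sqrt{2\pi}>1.5558$ and the fact that the omitted Gaussian tails have relative weight below $10^{-4}$.

At the supremum of $u$ we have $V\le0$. If $\sup u=H$, Eq.~(\ref{mass}) would give $H^2\le0.377(5.063/1.555)^3<3.61^2$, a contradiction. Thus $H=3.61$ and $\omega<1.11$. Equation~(\ref{mass}) now gives $V\ge1.4u-5.07$, which is the bound on $r$.

At the infimum of $u$ we have $V\ge0$, so $u\ge1$ somewhere within a distance $\ell$. By Eq.~(\ref{grad}), $\sqrt{\ln(H/u)}$ has slope at most $\omega/\sqrt2$. Hence $\sqrt{\ln(H/\inf u)}\le\sqrt{\ln H}+\ell\omega/\sqrt2<4.34$, which completes the proof of (\ref{apriori}).

We now introduce the functional
\[
\int(v-W)\,dx+\frac15\int vr\,dx .
\]
Its first term is the entropy used in \cite{pouchol,lcs}. The second supplies extra damping for the harmonics of the critical mode. For $\nu=1$ and decaying $v$, the functional decreases at the rate
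\begin{equation}
\int\left[W'^2+vV+0.4\,(r'v'+urV)\right]dx . \label{diss}
\end{equation}
This rate can only become smaller if $W$ is replaced by
\[
f=\ln u\quad(u\ge\tfrac15),\qquad f=5u-1-\ln5\quad(0\le u\le\tfrac15).
\]

Let the subscripts $1,2$ denote values at $x\pm\pi/2$, two points half a critical wavelength apart, and put
\[
m=\frac{v_1+v_2}2,\qquad d=\frac{v_1-v_2}2,\qquad \delta=\frac{f_1-f_2}2,\qquad \bar r=\frac{r_1+r_2}2 .
\]
Since $urV=ur^2-v^2r-vr$, expression (\ref{diss}) with $f$ in place of $W$ equals $Q[v,f]+\int P\,dx$, where
\begin{align}
Q[v,f]&=\int\Big[f'^2+vV+0.4\,(r'v'-vr+m\bar r)-0.05\,r^2-2.85\,m^2-d^2+(2d-\delta)^2\Big]dx, \label{Q}\\
P&=d^2-(2d-\delta)^2+2.85\,m^2+\frac15\sum_{i=1}^2\Big[\big(u_i+\tfrac18\big)r_i^2-(v_i^2+m)r_i\Big]. \label{P}
\end{align}
The theorem rests on two inequalities. The first is
\begin{equation}
Q[v,f]\ge0\quad\text{for any two real functions }v,f\in H^1(\mathbb R). \label{Qpos}
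\end{equation}
The second is that, for some $c_0>0$ and all numbers $0\le u_i\le3.61$, $r_i\ge2.4u_i-6.07$,
\begin{equation}
P\ge c_0\,(m^2+r_1^2+r_2^2+v_1^4+v_2^4). \label{Ppos}
\end{equation}
We prove them in turn.

For (\ref{Qpos}), put $S=\sin^2(\pi k/2)$ and $X=k^2-S$. The half-difference and the half-sum have multipliers of squared modulus $S$ and $1-S$. In Fourier space the terms containing $f$ are
\[
k^2|\hat f|^2+S|2\hat v-\hat f|^2\ge\frac{4k^2S}{k^2+S}\,|\hat v|^2 .
\]
It is therefore enough to show that the even function
\begin{equation}
G(k)=L_1-\frac{X^2}{k^2+S}+0.4\,yX-0.05\,y^2-2.85\,(1-S) \label{G}
\end{equation}
is non-negative. We consider three ranges of $k$.

First take $0<k\le1.3$, so that $\xi=1-k^2\in[-0.69,1)$. Write
\[
L_1=\xi^2\Lambda,\qquad 1-S=\xi^2\Gamma,\qquad S/k^2=1+\xi Z .
\]
Then $y=\xi(1+\xi\Lambda)$, $X=-\xi(1-\xi\Gamma)$, and
\begin{equation}
\frac G{\xi^2}=\Lambda-2.85\,\Gamma-0.4(1+\xi\Lambda)(1-\xi\Gamma)-0.05(1+\xi\Lambda)^2-\frac{(1-\xi)Z^2}{2+\xi Z}. \label{Gxi}
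\end{equation}
By Poisson's integral for Bessel functions, each derivative of $\cos\sqrt s$ is bounded in modulus on $s\ge0$ by its modulus at $s=0$. The same holds for $q$, $1-S$ and $S/k^2$ as functions of $s=k^2$, because they are positive superpositions of cosines. Their Taylor remainders at $s=1$, of orders $6$, $5$ and $4$ respectively, thus have coefficients bounded by $q_0\ell^{12}/13!<0.018$ for the first and $\pi^{10}/(2\cdot10!)<0.013$ for the other two.

The coefficients of $q=\sum a_j\xi^j$ follow from $4sq_{ss}+6q_s+\ell^2q=0$:
\[
a_0=-1,\quad a_1=1,\quad 4(j+2)(j+1)a_{j+2}=(j+1)(4j+6)a_{j+1}-\ell^2a_j .
\]
With coefficients rounded in the last place, and $\pm$ indicating the remainder bounds, we find
\begin{align*}
\Lambda&=2.8289+1.6645\xi+0.4762\xi^2+0.0826\xi^3\pm0.018\xi^4&&\ge\Lambda_0:=2.82+1.66\xi+0.39\xi^2,\\
\Gamma&=0.61685+0.30843\xi+0.06593\xi^2\pm0.013|\xi|^3&&\le\Gamma_0:=0.62+0.31\xi+0.075\xi^2,\\
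Z&=1+0.38315\xi+0.07472\xi^2\pm0.013|\xi|^3&&\le Z_0:=1.001+0.383\xi+0.088\xi^2 .
\end{align*}

The ratio $Z^2/(2+\xi Z)$ increases with $Z\in(0,Z_0]$. It is at most $0.51+0.125\xi$, since on our range
\[
(0.51+0.125\xi)(2+\xi Z_0)-Z_0^2=0.017999-0.006256\xi-0.00241\xi^2+0.025347\xi^3+0.003256\xi^4>0 .
\]
The derivative of (\ref{Gxi}) with respect to $\Lambda$ is $1+0.4X-0.1y$. It is positive because $X\ge4/\pi^2-1$ and $y\le6.07$. The derivative with respect to $\Gamma$ is $0.4y-2.85<0$. We may therefore lower $\Lambda$ to $\Lambda_0$, which also lowers $y$, and then raise $\Gamma$ to $\Gamma_0$. The result is
\[
G/\xi^2\ge0.093-0.0005\xi-0.10301\xi^2+0.12824\xi^3+0.1394\xi^4+0.03342\xi^5+0.004095\xi^6 .
\]
For $\xi\ge0$ this is at least $0.0925-0.104\,\xi^2(1-\xi)>0$. For $-0.69\le\xi\le0$ it is at least
\[
0.093-\xi^2(0.104+0.129|\xi|-0.116\,\xi^2)\ge0.093-0.14\,\xi^2>0 .
\]

Next take $1.3\le k\le2.5$. With $J=0.9+0.4X$, Eq.~(\ref{G}) becomes
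\begin{equation}
G=qJ-0.05q^2+(0.4k^2+1.45S-2.9)+\frac{4k^2S}{k^2+S}. \label{Gmid}
\end{equation}
On this range
\[
k|q|\le1.25,\quad k|q'|\le5.2,\quad k|q''|\le21,\qquad |J|\le1.36k,\quad|J'|\le1.29k,\quad|J''|\le2.14k .
\]
The last term of (\ref{Gmid}) is a concave function of the pair $(k^2,S)$ with partial derivatives in $[0,4]$, and $|S''|\le\pi^2/2$. The second derivatives of the four terms are thus at most $45$, $2$, $8$ and $28$, so $G''<100$.

Consequently $G$ falls below its chord by less than $0.032$ on an interval of length $0.05$, and by less than $0.125$ on one of length $0.1$. Its positivity follows from these values, rounded down:
\[
\begin{array}{c|cccccccc}
k&1.3&1.35&1.4&1.45&1.5&1.6&1.7&1.8\\
G&0.057&0.077&0.099&0.121&0.141&0.172&0.186&0.183\\ \hline
k&1.9&2.0&2.1&2.2&2.3&2.4&2.5&\\
G&0.172&0.163&0.176&0.236&0.379&0.644&1.06&
\end{array}
\]

Finally, for $k\ge2.5$ we use $|y-1|\le1.25/k$ to obtain
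\begin{align*}
G&=y(1+0.4k^2-0.05y)-3.85+S\Big[1.85-0.4y+\frac{4k^2}{k^2+S}\Big]\\
&\ge(1-1.25/k)(0.9+0.4k^2)-3.85+4.6\,S .
\end{align*}
The product increases with $k$, and is at least $1.7$, $3.7$ and $3.9$ at $k=2.5$, $3.5$ and $3.6$. Since $S\ge1/2$ on $[2.5,3.5]$ and $S\ge1/3$ on $[3.5,3.6]$, we have $G>0$. This proves (\ref{Qpos}).

We turn to (\ref{Ppos}). We shall show that $P>0$, except at the point $u_i=1$, $r_i=0$, on the larger set where $0\le u_i\le3.61$, $r_i\ge-6.07$, and the condition $r_i\ge2.4u_i-6.07$ is imposed only when $u_i>3$. By symmetry let $u_2\le u_1$. There are three cases: moderate, high and low densities.

Suppose first that $1/5\le u_2\le u_1\le3$. Write $u_{1,2}=(1+m)(1\pm\tau)$ and $T=\tau^2$, so that $0\le\tau\le7/8$ and $T<0.77$. Then
\[
\delta=\operatorname{artanh}\tau=\tau(1+T\beta),\qquad \beta=\frac13+\frac T5+\frac{T^2}7+\cdots,
\]
and $v_{1,2}^2+m=(1+m)[m(1\pm\tau)^2+T]$. Completing squares gives
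\[
\frac15\sum_i\big[u_ir_i^2-(v_i^2+m)r_i\big]\ge-\sum_i\frac{(v_i^2+m)^2}{20u_i}=-\frac{1+m}{10}\Big[(1+3T)m^2+2Tm+\frac{T^2}{1-T}\Big].
\]
Hence, for arbitrary $r_i$,
\begin{equation}
P\ge\frac{r_1^2+r_2^2}{40}+p_0T^2-p_1Tm+\big[2.75-3.5T-0.1(1+3T)m\big]m^2, \label{Pmid}
\end{equation}
where
\[
p_0=2\beta-T\beta^2-\frac{0.1}{1-T},\qquad p_1=2.2-4T\beta+\frac{0.1\,T}{1-T}.
\]

The condition $u_1\le3$ reads $m\le(2-\tau)/(1+\tau)$. It implies $(1+3T)m\le2$, because $2(1+\tau)-(1+3\tau^2)(2-\tau)=3\tau(1-\tau)^2$. The bracket in (\ref{Pmid}) is therefore at least $p_2=2.55-3.5T$, which settles $T=0$. For $T>0$ and $m\ge0$ we need
\begin{equation}
p_0-p_1z+p_2z^2>0\qquad\text{for}\quad 0\le z=\frac mT\le\frac{2-\tau}{(1+\tau)T}. \label{quad}
\end{equation}
Note that $z\le1.05$ when $T\ge0.64$, and $z\le0.91$ when $T\ge0.7$.

Both $\beta$ and $T\beta$ are convex in $T$. Their tangents at $T=0$, $4/9$ and $16/25$ give the following lower bounds, which we use on the intervals shown:
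\[
\begin{array}{c|ccc}
&[0,0.3]&[0.3,0.56]&[0.56,0.77]\\ \hline
\beta\ge&\ 1/3+T/5\ &\ 0.264+0.452T\ &\ 0.069+0.803T\\
T\beta\ge&T/3&0.667T-0.090&1.097T-0.329
\end{array}
\]
Insert the first row in $p_0$, which increases with $\beta$ because $T\beta\le\frac47\ln15-1<0.55$. Insert the second row in $p_1$. For fixed $z\ge0$, the resulting lower bound for the left side of (\ref{quad}) is concave in $T$ on each interval, so it need only be checked at the nodes below. The entries are valid for the tangents on either side of a node.
\[
\begin{array}{c|cccccc}
T&0&0.3&0.56&0.64&0.7&0.77\\ \hline
p_0\ge&\ 0.566\ &\ 0.597\ &\ 0.657\ &\ 0.670\ &\ 0.650\ &0.576\\
p_1\le&2.2&1.843&1.194&0.886&0.678&0.473\\
p_2=&2.55&1.5&0.59&0.31&0.1&-0.145
\end{array}
\]
The first four quadratics have negative discriminant. The fifth exceeds $0.04$ on $[0,1.05]$, and the sixth exceeds $0.02$ on $[0,0.91]$. This proves (\ref{quad}), and in particular $p_0>0$.

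For $m<0$, both $p_1$ and the bracket in (\ref{Pmid}) are positive, so again $P>0$. Near $T=m=0$ the form in $(T,m)$ in (\ref{Pmid}) is uniformly positive definite, and $v_i^4=O(m^2+T^2)$. Thus (\ref{Ppos}) itself holds near $u_1=u_2=1$.

Suppose next that $u_1=3+\zeta>3$ and $u_2\ge1/5$. The unconstrained minimum of $P$ in $r_i$ lies at $(v_i^2+m)/(2u_i+\frac14)<2.6$, and also $2.4u_i-6.07<2.6$. We may therefore assume $r_i\le2.6$. Now
\begin{align*}
\Big(\frac{\partial}{\partial u_1}+2.4\frac{\partial}{\partial r_1}\Big)P={}&-\Big(3-\frac2{u_1}\Big)d+\Big(2-\frac1{u_1}\Big)\delta+2.37\,m-0.1\,r_2\\
&+\frac15\big[r_1(r_1+2.8u_1+2.1)-2.4v_1^2\big].
\end{align*}
Since $r_1\ge1.13+2.4\zeta$, the last bracket is at least $3.5+24\zeta$. The derivative is then at least
\[
-2.45\,d+\tfrac53\delta+2.37\,m+0.44+4.8\,\zeta\ \ge\ -2.05+2.41\,u_2+\tfrac56\ln(3/u_2)>0.5 .
\]
So $P$ decreases, and the constraints are preserved, when $u_1$ and $r_1$ are lowered in the ratio $1:2.4$. We do this until $u_1=\max(u_2,3)$, and then, if $u_2>3$, lower both points together. We arrive at the previous case with $u_1=3$, where $P>0$.

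Suppose lastly that $u_2<1/5$. Wherever $u_i<1/5$,
\[
\partial^2P/\partial u_i^2=-2.575-0.4\,r_i<0 ,
\]
so it suffices to check the values $0$ and $1/5$ of each such $u_i$. If $u_1=u_2=0$, then $P\ge2.85$. There remains $u_2=0$ with $u_1=u\in[1/5,3.61]$. Completing squares in (\ref{P}) gives
\[
P\ge0.15u^2+0.7125(u-2)^2-0.05\,u(u-1.5)^2-g^2,\qquad g=u-\tfrac12(1+\ln5u).
\]
For $u\le2$ the first two terms total at least $0.49$, while $u(u-1.5)^2\le0.5$ and $g^2\le0.22$. For $u=2+\zeta$ with $0\le\zeta\le1.61$, convexity gives $0<g\le0.35+0.82\zeta$, and so
\[
P\ge0.4525-0.0865\zeta+0.0401\zeta^2-0.05\zeta^3>0 .
\]
Thus $P>0$ away from the one exceptional point. Compactness and the quadratic growth of $P$ in $r_1,r_2$ complete the proof of (\ref{Ppos}).

We can now answer the first question. Let $u$ be persistent, with $\nu\ge0.999$, and put $\gamma=\max(1-\nu,0)$. For $0<\varepsilon\le1$ and any $x_0$, let $\chi=\operatorname{sech}\varepsilon(x-x_0)$. Set $\tilde v=\chi v$ and $\tilde f=\chi f$, and let $\tilde r,\tilde m,\dots$ be the linear expressions $r,m,\dots$ formed from $\tilde v$ and $\tilde f$. Define
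\begin{gather*}
E=\int\chi^2(v-W)+\frac15\int\tilde v\tilde r,\qquad M=\int\chi^2(m^2+r^2+v^4),\\
N=\int\chi^2v^2,\qquad N_1=N+\int\chi^2v'^2 .
\end{gather*}
Below, $c$ and $C$ are positive constants that depend only on an upper bound for $\nu$. By (\ref{apriori}), $v^2/6\le v-W\le Cv^2$. Together with the bounds on $y$, this gives $cN\le E\le CN$.

We write $\simeq$ for equality up to an error $C(\varepsilon\sqrt{MN_1}+\varepsilon^2N_1)$. The weight obeys $|\chi'|\le\varepsilon\chi$ and $|\chi''|\le\varepsilon^2\chi$, and it changes by a factor $1+O(\varepsilon)$ over bounded distances. Hence $\|\tilde r-\chi r\|_2\le C\varepsilon\sqrt N$, and likewise for $m,\bar r,d,\delta$. The symmetry of the kernel gains a further power of $\varepsilon$:
\begin{equation}
\int\tilde v\,(\tilde r-\chi r)=-\frac h2\iint_{|x-z|<\ell}[\chi(x)-\chi(z)]^2v(x)v(z)\,dx\,dz=O(\varepsilon^2N). \label{comm}
\end{equation}

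From Eq.~(\ref{scaled}),
\[
-\dot E=\int\chi^2(\nu W'^2+vV)-\nu\int(\chi^2)''(v-W)-0.4\int\tilde r\chi\,(\nu v''-uV).
\]
In the last integral use $\chi v''=\tilde v''-2\chi'v'-\chi''v$, the identity $uV=ur-v^2-v$, and Eq.~(\ref{comm}). This gives
\[
-\dot E\simeq\nu I+\int\chi^2(vV+0.4\,urV),\qquad I=\int\chi^2W'^2+0.4\int\tilde r'\tilde v' .
\]
We have $W'^2\ge0.076\,v'^2$, $0.4y\ge-0.048$, and $\int\tilde v'^2=\int(\chi^2v'^2-\chi\chi''v^2)$. Therefore $-C\varepsilon^2N\le I\le CN_1$, and $\nu I\ge I-C(\varepsilon^2+\gamma)N_1$. Similarly, $\int\chi^2W'^2\ge\int\tilde f'^2-C\varepsilon^2N$.

The splitting into $Q$ and $P$ survives the weight:
\[
\int(\tilde f'^2+0.4\,\tilde r'\tilde v')+\int\chi^2(vV+0.4\,urV)\simeq Q[\tilde v,\tilde f]+\int\chi^2P .
\]
To see this, compare the two sides term by term.
\begin{itemize}
\item The terms $vV$ and $vr$ are covered by Eq.~(\ref{comm}).
\item In $r^2$, $m^2$ and $m\bar r$, each factor has weighted norm $O(\sqrt M)$ and changes by $O(\varepsilon\sqrt N)$.
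\item In $d^2-(2d-\delta)^2=(\delta-d)(3d-\delta)$, the first factor is the half-difference of $f-v=O(v^2)$. It has weighted norm $O(\sqrt M)$ and changes by $O(\varepsilon\sqrt M)$. The second obeys the same bounds with $N$ in place of $M$.
\item Shifting the one-point terms of $P$ back by $\pm\pi/2$ replaces $\chi^2$ by the mean of its two shifts, which is $\chi^2[1+O(\varepsilon^2)]$.
\end{itemize}

By (\ref{apriori}), (\ref{Qpos}) and (\ref{Ppos}), $Q[\tilde v,\tilde f]+\int\chi^2P\ge cM$. Absorbing $\varepsilon\sqrt{MN_1}$ by Young's inequality, we obtain
\[
\dot E\le-cM+C_1(\varepsilon^2+\gamma)N_1 .
\]
Equation~(\ref{scaled}) also gives $\dot N\le-N_1+CN$, and the Cauchy--Schwarz inequality gives $N^2\le2M/\varepsilon$. The quantity $F=E+C_1(\varepsilon^2+\gamma)N$ is comparable to $N$, and so
\[
\dot F\le-c\,\varepsilon F^2+C(\varepsilon^2+\gamma)F .
\]
If the right side were ever negative, $F$ would grow without bound as $t\to-\infty$. But $F$ is bounded. Therefore, for all $t$, $x_0$ and $\varepsilon$,
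\begin{equation}
\int v(x,t)^2\operatorname{sech}^2\varepsilon(x-x_0)\,dx\le C\Big(\varepsilon+\frac\gamma\varepsilon\Big). \label{key}
\end{equation}
When $\eta\le\eta_c$ we have $\gamma=0$, and letting $\varepsilon\to0$ shows that $v\equiv0$. This proves (i).

For (ii), fix $\nu<1$. The set of $k>0$ with $L_\nu(k)<0$ is open, bounded and non-empty, and $L_\nu$ has finitely many zeros. We can thus choose $k_1$ in this set, above half its supremum, with $L_\nu(jk_1)>0$ for all integers $j\ge2$. Even steady states of period $2\pi/k_1$ are the zeros of
\[
u-(1-\nu\partial_x^2)^{-1}(u-uV),
\]
a compact perturbation of the identity on the continuous even functions of that period.

By Lemma 2.1 of \cite{hr}, all positive bounded steady states lie between two positive constants while the diffusion coefficient ranges over $[\nu,2]$. Their total Leray--Schauder degree is therefore constant on that range. The eigenvalues of the linearization at $u=1$ have the signs of $L_\nu(jk_1)$, $j\ge0$. At diffusion coefficient $2$ they are all positive, and $u=1$ is the only positive solution by (i), so the degree is $+1$. At the given $\nu$ exactly one is negative, so $u=1$ has index $-1$. Another positive solution must exist, and it cannot be constant.

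We come now to the second question. Let $\gamma=1-\nu>0$ be small, let $u$ be persistent, and put $A=\sup_{x,t}|v|$. Taking $\varepsilon=\sqrt\gamma$ in (\ref{key}) gives
\begin{equation}
\int_{x_0}^{x_0+1/\sqrt\gamma}v^2\,dx\le C\sqrt\gamma \qquad\text{for all }x_0,t. \label{rms}
\end{equation}
Since $v'$ is bounded by (\ref{grad}), $A\to0$ as $\gamma\to0$, uniformly over persistent solutions.

To obtain the rate, let $\Pi$ be the filter with a smooth even multiplier $\psi(k)$ that equals $1$ near $k=\pm1$ and vanishes for $||k|-1|\ge1/5$. On the support of $1-\psi$ we have $L_\nu\ge c(1+k^2)$. For $t\ge1$ the $H^1$ norm of $(1-\psi)e^{-tL_\nu}$, and hence the $L^1$ norm of its kernel, is at most $Ce^{-ct}$. For $t\le1$ the corresponding operator is uniformly bounded on $L^\infty$, because $v\mapsto V$ is a bounded perturbation of diffusion. Duhamel's formula for $v_t=-L_\nu v-vV$, started at $t=-\infty$, gives $|v-\Pi v|\le CA^2$.

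The spectrum of $(\Pi v)(\Pi V)$ lies in $|k|\le2/5$ and $|k|\ge8/5$, so $\Pi$ annihilates this product. Therefore $|\Pi(vV)|\le CA^3$.

The zeros of $L_1$ at $\pm1$ are exactly double, since $\Lambda>0$. For $1\le t\le1/\gamma$ and $j\le2$, the $j$th derivative of $\psi e^{-tL_\nu}$ is thus bounded by $Ct^{j/2}e^{-ct(|k|-1)^2}$. Its kernel satisfies
\[
|K_t(x)|\le\frac{C}{\sqrt t\,(1+x^2/t)} ,
\]
and $\|K_t\|_1\le C$ holds for $t\le1$ as well. Summing over intervals of length $\sqrt t$, with (\ref{rms}) and the Cauchy--Schwarz inequality, we find $|K_t*v|\le C(\gamma/t)^{1/4}$. Duhamel's formula for $\Pi v$ over a time $t$ now yields
\[
A\le C_2\big[(\gamma/t)^{1/4}+tA^3+A^2\big],\qquad1\le t\le1/\gamma,
\]
with $C_2\ge1$. If $A>\sqrt\gamma$, the choice $t=1/(4C_2A^2)$ is admissible for small $\gamma$. The last two terms then contribute at most $A/2$, which leaves $A\le C\gamma^{1/4}A^{1/2}$. In either case $A\le C\sqrt\gamma$. Since $\gamma=1-\eta_c^2/\eta^2$, this proves (iii).

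For the square influence function, then, the dispersion relation of \cite{fkk2} decides exactly whether patterns exist, and their onset involves neither a jump nor hysteresis. The theorem does not identify the pattern selected above the threshold, nor does it establish convergence of the front to a travelling wave. The estimates use the square shape and one space dimension, and we make no claim about the cut-off Gaussian and intermediate functions of \cite{fkk2}.

\section{Acknowledgements}

Several tools used above are borrowed. The lower bound on $(\ln u)''$ is an estimate of Li--Yau type \cite{ly}. Splitting a dissipation into a frequency inequality and a pointwise inequality is familiar from absolute stability theory \cite{iqc}. Slowly varying weights are standard for extended systems, and the filter $\Pi$ follows Schneider \cite{schneider}.

\begin{thebibliography}{99}

\bibitem{fkk1} M. A. Fuentes, M. N. Kuperman and V. M. Kenkre, Phys. Rev. Lett. \textbf{91}, 158104 (2003).

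\bibitem{fkk2} M. A. Fuentes, M. N. Kuperman and V. M. Kenkre, \emph{Analytic Considerations in the Study of Spatial Patterns Arising from Non-local Interaction Effects in Population Dynamics}, arXiv preprint (November 2003).

\bibitem{bnpr} H. Berestycki, G. Nadin, B. Perthame and L. Ryzhik, Nonlinearity \textbf{22}, 2813 (2009).

\bibitem{lcs} J. Li, L. Chen and C. Surulescu, arXiv:1909.07934.

\bibitem{pouchol} C. Pouchol, arXiv:1801.05653.

\bibitem{hr} F. Hamel and L. Ryzhik, Nonlinearity \textbf{27}, 2735 (2014). Statements are numbered as in arXiv:1307.3001.

\bibitem{fh} G. Faye and M. Holzer, arXiv:1409.8143.

\bibitem{nblm} D. J. Needham, J. Billingham, N. M. Ladas and J. C. Meyer, arXiv:2304.10922.

\bibitem{nb} D. J. Needham and J. Billingham, arXiv:2411.15054.

\bibitem{vdbj} J. B. van den Berg and J. Jaquette, J. Differential Equations \textbf{264}, 7412 (2018).

\bibitem{mr} K. Mun and M. Rosenzweig, arXiv:2604.16288.

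\bibitem{ly} P. Li and S.-T. Yau, Acta Math. \textbf{156}, 153 (1986).

\bibitem{iqc} A. Megretski and A. Rantzer, IEEE Trans. Automat. Control \textbf{42}, 819 (1997).

\bibitem{schneider} G. Schneider, Commun. Math. Phys. \textbf{164}, 157 (1994).

\end{thebibliography}

\end{document}
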